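# The Topological Entropy of Chaos and its Hidden Supersymmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supersymmetric theory of stochastics associates chaos with the spontaneous breakdown of a topological supersymmetry, quantified by a ground-state eigenvalue called the pressure. We establish an exact relation between this eigenvalue and topological entropy. A flow with a strange attractor can have zero pressure at every noise intensity. Its chaos becomes visible, however, when the system drives one passive phase variable. For every smooth flow on a closed oriented manifold of any dimension, we prove that the supremum of the pressures so obtained converges, in the weak-noise limit, to the topological entropy. Arbitrarily weak couplings suffice, and they can be taken from a single sequence that does not depend on the flow. No hyperbolicity, volume preservation or genericity is assumed.

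**Chaotic flows stretch, but they also fold. A differential form records stretching together with orientation, so its contributions from different folds can cancel. The supersymmetric description of dynamics can therefore miss chaos altogether. Here we show that one extra angle, with no influence on the original system, can always undo this cancellation. The rate of supersymmetry breaking it reveals at weak noise is exactly the rate at which the flow produces distinguishable trajectories.**

## I. Introduction

How much does a ground state know about chaos? In the supersymmetric theory of stochastics (STS), a stochastic differential equation (SDE) acts on differential forms, and the exterior derivative is a topological supersymmetry (TS) of this action [1–3]. TS is spontaneously broken when the *pressure* $\Delta$, the largest growth rate of an eigenform, is positive. Ovchinnikov and Di Ventra [1] take $\Delta>0$ as the definition of stochastic chaos and argue that it generalizes deterministic chaos. To turn this into a theorem, one must compare $\Delta$ with an independent measure of chaos. The standard one is the topological entropy $h$.

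The closest rigorous results concern the kinematic dynamo, an instance of STS [4]. Klapper and Young [5] bounded its growth rate by $h$ in the limit of vanishing diffusivity. Lower bounds are harder because of cancellation [6]. Coti Zelati, Sorella and Villringer [7] recently constructed an open set of smooth steady flows on the three-torus whose rate stays positive. For volume-preserving Anosov flows in dimension three, Benaroya, Enciso and Peralta-Salas [8] proved that the rate is generically positive, and that it equals $h$ if the unstable bundle is orientable.

We obtain an equality for *all* smooth flows in *all* dimensions, including flows of positive entropy with no periodic orbit [9]. The price is one passive phase variable. Some modification is unavoidable, since Sec. II shows that chaos alone need not break TS. Our theorem does not contain the results of Refs. [7,8], which need no extra variable.

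Using a phase to counter cancellation is the stretch–fold–shear idea of Bayly and Childress [10]. Averaging over controls also appears in Rowan's dynamo constructions [11], and our upper bound adapts the arguments of Refs. [5,12,13]. The main new step is the matching lower bound for an arbitrary flow.

## II. Topological supersymmetry and the limits of the pressure

### A. The Algebraic Setting

Let $X$ be a closed oriented manifold of dimension $D$. Smooth means $C^\infty$. We embed $X$ in a Euclidean space, which lets us identify vectors with covectors and compare tensors at different points. For smooth vector fields $F,e_1,\dots,e_{D'}$, consider the Stratonovich SDE

$$dx=F(x)\,dt+\varepsilon\sum_{a=1}^{D'}e_a(x)\circ dW^a,\qquad \varepsilon=(2\Theta)^{1/2}.\tag{1}$$

The noise is assumed elliptic: the $e_a$ span every tangent space. Let $\Phi_t$ be the stochastic flow and $x_t=\Phi_t(x)$. Let $\varphi_t$ be the flow of $F$, and put $f=\varphi_1$ and $h=h_{\rm top}(f)$.

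With $L$ denoting Lie derivatives, and with the signs of Ref. [3], the evolution operator and the pressure are

$$\hat H=L_F-\Theta\sum_aL_{e_a}^2,\qquad \Delta=-\min\operatorname{Re}\operatorname{spec}\hat H .$$

Under the pairing $\int\alpha\wedge\beta$, the transpose of $-\hat H$ is $\mathcal L=L_F+\Theta\sum_aL_{e_a}^2$. Thus $\Delta=\max\operatorname{Re}\operatorname{spec}\mathcal L\ge0$. On $k$-forms,

$$e^{t\mathcal L}\psi(x)=\mathbb E[J_t(x)\psi(x_t)],\qquad J_t=(\wedge^kD\Phi_t)^{\mathsf T}.$$

We write $J_t^0=(\wedge^kD\varphi_t)^{\mathsf T}$ for the deterministic counterpart.

Call the noise *full* if, at each point, linear combinations of the $e_a$ realize every value and every first derivative of a vector field. **Every elliptic $\hat H$ comes from a full noise**, chosen independently of $F$ and $\Theta$ (see Ref. [14] on this freedom of realization).

To see this, immerse $X$ in a unit sphere by functions $\chi_l$, and replace the $e_a$ by the fields $\chi_le_a$. Linear combinations of the $\chi_l$ have arbitrary value and differential at any point, so the new noise is full. Moreover, $L_e^2$ is the anticommutator of $d$ and $\iota_ed\,\iota_e$. Since $\sum\chi_l^2=1$ and $\sum\chi_l\,d\chi_l=0$, we have

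$$\sum_l\iota_{\chi_le}\,d\,\iota_{\chi_le}=\iota_e\,d\,\iota_e .$$

Hence $\hat H$ is unchanged.

### B. Strange Attractors with Unbroken Supersymmetry

Take $X=\mathbb T^2\times S^1$ with coordinates $(y,s)$. Let $F=(V(y,s),1)$, and let the $e_a$ be the coordinate fields. Any diffeomorphism of $\mathbb T^2$ isotopic to the identity is the return map of such a flow. The flow can therefore have a Plykin attractor [15] and arbitrarily large entropy. Nevertheless,

$$\Delta=0\quad\text{for every }\Theta>0.\tag{2}$$

The proof is a version of Zeldovich's antidynamo argument [16]. The stochastic flow has the form $\Phi_t(y,s)=(\Psi_{t,s}(y),s+\zeta_t)$, and it preserves $ds$. Suppose $\mathcal L\psi=\lambda\psi$ with $\psi\ne0$ and $\operatorname{Re}\lambda>0$. Restrict $\psi$ to the tori $s=\text{const}$; if all these restrictions vanish, use $\iota_{\partial_s}\psi$ instead. We obtain a nonzero smooth family of forms on $\mathbb T^2$ with

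$$e^{\lambda t}\alpha_s=\mathbb E\,\Psi_{t,s}^*\alpha_{s+\zeta_t}.$$

This is impossible in degrees zero and two, where pullbacks preserve the supremum norm and the $L^1$ norm, respectively. In degree one, applying $d$ then shows that $\alpha_s$ is closed. The periods of the right side are bounded in $t$, so the periods of $\alpha_s$ vanish and it is exact. The integral of the right side along any fixed arc is then bounded in $t$. This forces $\alpha_s=0$ and proves Eq. (2).

By Sec. II A, the same example exists with full noise.

## III. Chaos and Supersymmetry Breaking with a Passive Phase

Supplement Eq. (1) with an angle $\theta\in S^1$ obeying

$$d\theta=\omega(x,\theta)\,dt+\sum_{a=0}^{D'}\sigma_a(x,\theta)\circ dW^a .\tag{3}$$

Here $W^0$ is one more independent Brownian motion, and the *coupling* $\mathbf c=(\omega,\sigma_0,\dots,\sigma_{D'})$ is smooth, with $\sigma_0>0$. The motion of $x$ is unaffected. Equations (1) and (3) form an autonomous elliptic STS model on $X\times S^1$. Denote its pressure by $\Delta(\Theta,\mathbf c)$.

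**Theorem.** *There is a sequence of couplings $\mathbf c_j\to0$ in $C^\infty$, depending only on $X$ and $D'$, such that for every smooth $F$ and every full noise,*

$$\boxed{\ \lim_{\Theta\to0}\ \limsup_{j\to\infty}\Delta(\Theta,\mathbf c_j)\;=\;\lim_{\Theta\to0}\ \sup_{\mathbf c}\Delta(\Theta,\mathbf c)\;=\;h .\ }\tag{4}$$

In particular, $h>0$ if and only if arbitrarily weak couplings break TS at a rate that stays away from zero as the noise vanishes.

Section III A proves the upper bound. Section III B shows that the angle can imitate time-dependent phase factors. Sections III C–E use such factors to make exponentially many orbits add coherently.

### A. The Entropy Bound

A $k$-cube is a smooth map $\gamma:[0,1]^k\to X$. Its volume is counted with multiplicity, and equals one if $k=0$. The mean volume growth of the original model is

$$\mathcal V(\Theta)=\sup_{k,\gamma}\ \limsup_{n\to\infty}\frac1n\log\mathbb E\operatorname{vol}(\Phi_n\circ\gamma).$$

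We claim that

$$\sup_{\mathbf c}\Delta(\Theta,\mathbf c)\le\mathcal V(\Theta),\qquad \limsup_{\Theta\to0}\mathcal V(\Theta)\le h.\tag{5}$$

The extended flow is $(\Phi_t(x),\vartheta_t(x,\theta))$, with $\partial_\theta\vartheta_t>0$ and $\int\partial_\theta\vartheta_t\,d\theta=2\pi$. Write an eigenform with eigenvalue $\lambda$ as $\alpha+d\theta\wedge\beta$, where $\alpha$ and $\beta$ contain no $d\theta$. Then

$$e^{\lambda t}\beta(x,\theta)=\mathbb E[\partial_\theta\vartheta_t\,J_t(x)\beta(x_t,\vartheta_t)].$$

If $\beta\ne0$, pull back by a cube $\gamma$ on which it does not vanish identically. Integrating absolute values over the cube and over $\theta$ gives

$$e^{t\operatorname{Re}\lambda}\le C\,\mathbb E\operatorname{vol}(\Phi_t\circ\gamma).$$

If $\beta=0$, the same argument applies to $\alpha$, without the factor $\partial_\theta\vartheta_t$. This proves the first inequality.

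For the second, call a $C^r$ cube *unit* if its derivatives of orders $1,\dots,r$ are bounded by one. Let $B_n(z,\delta)$ be the set of points whose $f$-orbits stay within $\delta$ of that of $z$ up to time $n$. We use Yomdin's reparametrization lemma [12]:

> For every $\eta>0$ there are $r,\delta,C$ with the following property. For every unit cube $\gamma$ and all $z,n$, the set $\gamma^{-1}B_n(z,\delta)$ is covered by the images of at most $Ce^{\eta n}$ $C^r$ maps $p:[0,1]^k\to[0,1]^k$ such that $f^n\circ\gamma\circ p$ is unit.

Since $Ce^{(h+\eta)n}$ such balls cover $X$, the map $f^n$ turns a unit cube into at most $Ce^{(h+2\eta)n}$ unit cubes. By affine subdivision, any $C^r$ map $\Psi$ turns a unit cube into at most $C(1+\|\Psi\|_{C^r})^k$ unit cubes.

Write the successive time-$n$ increments of $\Phi$ as $\Psi_j\circ f^n$. The $\Psi_j$ are independent and identically distributed. As $\Theta\to0$ they converge to the identity in every moment of the $C^r$ norm [17]. For small $\Theta$, depending on $n$, it follows that

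$$\mathbb E\operatorname{vol}(\Phi_{jn}\circ\gamma)\le C_\gamma\big(C'e^{(h+2\eta)n}\big)^j,$$

with $C'$ independent of $n$. Intermediate times cost a bounded factor. Letting $\Theta\to0$, then $n\to\infty$, and finally $\eta\to0$ proves Eq. (5).

### B. From Phase Factors to a Single Circle

Fix $\Theta>0$. A *control* of duration $T\in\mathbb N$ consists of smooth real functions $g,b_a$ on $X\times[0,T]$ that vanish near $t=0,T$. It defines an operator on complex $k$-forms,

$$M_{g,b}\psi(x)=\mathbb E\Big[e^{\,i\int_0^Tg(x_t,t)dt+i\sum_a\int_0^Tb_a(x_t,t)\circ dW^a}J_T(x)\psi(x_T)\Big].$$

This is the propagator, from time $T$ back to time $0$, of $\partial_tu+A(t)u=0$, where

$$A(t)=L_F+ig+\tfrac12\sum_a(\varepsilon L_{e_a}+ib_a)^2.\tag{6}$$

Concatenating controls multiplies their operators. With $\rho$ denoting the spectral radius on $L^2$, set

$$\mathcal P(\Theta)=\sup_{k,T,g,b}\frac1T\log\rho(M_{g,b}).$$

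The transition density at time $T$ is bounded, so Cauchy–Schwarz gives $|M_{g,b}\psi(x)|\le C\|\psi\|_{L^2}$. Hence the Hilbert–Schmidt norms of these operators have a bound $K_T$ independent of the control. Let $\mathcal C_T$ be the Hilbert–Schmidt closure of the sums $\sum\alpha_jM_{g_j,b_j}$ of duration $T$ with $\sum|\alpha_j|\le1$. Then $\mathcal C_T\mathcal C_{T'}\subset\mathcal C_{T+T'}$.

**Lemma 1.** *Let $M\in\mathcal C_T$. Then $qM\in\mathcal C_T$ for every measurable function $q$ with $|q|\le1$. Moreover, $\rho(M)\le e^{T\mathcal P(\Theta)}$.*

*Proof.* Add $u(x)\chi(t)$ to $g$, where $\int\chi=1$ and $\chi\ge0$ concentrates at $t=0$. In the limit this multiplies $M_{g,b}$ by $e^{iu}$. The convergence holds in Hilbert–Schmidt norm, by the same Cauchy–Schwarz bound and dominated convergence. Every $q$ is the mean of two functions of modulus one, and each of these is an almost-everywhere limit of functions $e^{iu}$ with $u$ smooth. This proves the first claim.

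Let $\Pi$ be a product of $n\ge3$ operators $M_{g,b}$ of duration $T$. The Weyl and Hölder inequalities for singular values [18] give $\sum_j|\lambda_j(\Pi)|^{2/n}\le K_T^2$. Since $\Pi$ itself comes from a control, Lidskii's trace theorem yields

$$|\operatorname{Tr}\Pi|\le K_T^2\,\rho(\Pi)^{1-2/n}\le K_T^2\,e^{(n-2)T\mathcal P}.$$

By multilinearity and continuity, $\operatorname{Tr}M^n$ obeys the same bound. The second claim follows from $\rho(M)=\limsup_n|\operatorname{Tr}M^n|^{1/n}$. ∎

We may thus average controls and insert signs and cutoffs when bounding $\mathcal P$ from below. Next we realize a control on one circle. The slow rotation of the angle serves as a clock, and a high harmonic of the same angle carries the phase factor.

**Lemma 2.** *There is a sequence $\mathbf c_j\to0$, depending only on $X$ and $D'$, such that $\limsup_j\Delta(\Theta,\mathbf c_j)\ge\mathcal P(\Theta)$ for every model (1).*

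*Proof.* Let $e^{\lambda T}$ be a nonzero eigenvalue of $M_{g,b}$, and extend the control periodically. Fix $\nu>0$. For large $\kappa\in(2\pi/T)\mathbb N$, let $s\in\mathbb R/T\mathbb Z$ obey

$$ds=\Big(1+\frac{g(x,s)}\kappa\Big)dt+\frac1\kappa\sum_ab_a(x,s)\circ dW^a+\frac\nu\kappa\,dW^0.\tag{7}$$

The forms $e^{i\kappa s}u(x,s)$ containing no $ds$ make up an invariant subspace. On it, the extended generator acts on $u$ as $i\kappa+A_\kappa$, where

$$A_\kappa=\partial_s+L_F+gN+\tfrac12\sum_aZ_a^2+\tfrac12\nu^2N^2,\qquad N=i+\kappa^{-1}\partial_s,\quad Z_a=\varepsilon L_{e_a}+b_aN .$$

On smooth forms, $A_\kappa$ tends to the parabolic operator $A_\infty=\partial_s+A(s)-\nu^2/2$, and the adjoints converge likewise. A number $z$ is an eigenvalue of $A_\infty$ exactly when $e^{(z+\nu^2/2)T}$ is an eigenvalue of the compact operator $M_{g,b}$. These eigenvalues are therefore isolated, and they include $z_0=\lambda-\nu^2/2$.

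We first show that if $u_\kappa$ and $A_\kappa u_\kappa$ are bounded in $L^2$ as $\kappa\to\infty$, then $u_\kappa$ has a convergent subsequence. The operators $\partial_s,L_F,gN,Z_a,N$ are skew-adjoint up to uniformly bounded terms. Ellipticity therefore gives

$$-\operatorname{Re}\langle A_\kappa u,u\rangle\ge c\big(\|\nabla_xu\|^2+\|Nu\|^2\big)-C\|u\|^2 .$$

Thus $\nabla_xu_\kappa$, $Nu_\kappa$ and $Z_au_\kappa$ are bounded.

Pair $u_\kappa(\cdot,s)$ with a fixed smooth form on $X$, obtaining a function $y_\kappa(s)$. The formula for $A_\kappa$ shows that $y_\kappa'=r_\kappa+\kappa^{-1}\tilde r_\kappa'$, with $r_\kappa,\tilde r_\kappa$ bounded in $L^2$. So $y_\kappa-\kappa^{-1}\tilde r_\kappa$ is bounded in $H^1$, and $y_\kappa$ is precompact in $L^2$. The bound on $\nabla_xu_\kappa$ controls the high spatial modes, which proves the compactness claim.

Take a small closed disk centered at $z_0$ with no eigenvalue of $A_\infty$ on its boundary. Suppose that, along a sequence $\kappa\to\infty$, the elliptic operators $A_\kappa$ have no eigenvalue in the disk. Testing on the smooth eigenform of $A_\infty$ shows that their resolvent norms at $z_0$ diverge. By the maximum principle, there are boundary points $z_\kappa$ and unit vectors $u_\kappa$ with $(A_\kappa-z_\kappa)u_\kappa\to0$. Compactness and parabolic regularity then produce an eigenvalue of $A_\infty$ on the boundary, a contradiction. The lower limit of the pressures of Eq. (7) is therefore at least $\operatorname{Re}\lambda-\nu^2/2$.

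Eigenforms lift to the $l$-fold cover of the circle. Take $l=\lfloor\log\kappa\rfloor$ and $\theta=2\pi s/(lT)$. Equation (7) becomes Eq. (3), with couplings that tend to zero in $C^\infty$ and do not involve $F$, $e_a$ or $\Theta$.

Finally, $M_{g,b}$ depends continuously on the control in the $C^1$ norm, and $\rho$ is continuous on compact operators. So a countable dense set of controls, and rational $\nu$, suffice. Merge sufficiently late tails of the resulting countably many sequences into one sequence tending to zero. ∎

It remains to prove, for full noise, that

$$\liminf_{\Theta\to0}\mathcal P(\Theta)\ge h.\tag{8}$$

### C. Noisy Orbits over Logarithmic Times

From now on $\varepsilon$ is small, and estimates are uniform in the initial points. We write $O(\varepsilon^\infty)$ for quantities smaller than every power of $\varepsilon$.

Partition $X$ into the Voronoi *cells* of a maximal $\varepsilon$-separated set. There are $O(\varepsilon^{-D})$ cells. Each lies within $\varepsilon$ of its center and contains the ball of radius $\varepsilon/2$ about it. Let $Q(z)$ be the cell of $z$, and define on $T_{f^\tau z}X$ the matrix

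$$\Sigma_\tau(z)=\sum_{j=0}^{\tau-1}Df^j(f^{\tau-j}z)\,Df^j(f^{\tau-j}z)^{\mathsf T}.$$

**Lemma 3.** *There are constants $c_0,c_1>0$, depending only on $X,F,e_a$, with the following property. Put $\tau=\lfloor c_0\log(1/\varepsilon)\rfloor$. Then $\|J_\tau^0(z)^{\pm1}\|\le\varepsilon^{-1/10}$, and there is an event $\Omega$ with $\mathbb P(\Omega^c)=O(\varepsilon^\infty)$ such that, for all $z$ and all $x\in Q(z)$:*

*(a) On $\Omega$, the quantity $|x_t-\varphi_tz|+\|J_t(x)-J_t^0(z)\|$ is $O(\varepsilon^{9/10})$ for $t\le1$, and at most $\varepsilon^{1/2}$ for $t=\tau$.*

*(b) $\mathbb P\big(\Omega,\ x_\tau\in Q(f^\tau z)\big)\ge c_1(\det\Sigma_\tau(z))^{-1/2}\ge\varepsilon^{1/10}$.*

*Proof.* By smooth dependence on $\varepsilon$ [17], the unit-time increments of $\Phi$ have the form $f+\varepsilon Y_j+\varepsilon^2\tilde Y_j$. All moments of the $C^2$ norms of $Y_j$ and $\tilde Y_j$ are bounded uniformly in $\varepsilon$. So are those of $\varepsilon^{-1}\sup_{t\le1}\|\Phi_t-\varphi_t\|_{C^1}$. Let $\Omega$ be the event that all these quantities, for $j\le\tau$, are at most $\varepsilon^{-1/10}$. Markov's inequality gives $\mathbb P(\Omega^c)=O(\varepsilon^\infty)$.

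On $\Omega$, induction gives $|x_j-f^jz|=O(e^{Cj}\varepsilon^{9/10})$. The chain rule gives the same type of bound for $J_j-J_j^0$. We choose $c_0$ so that each factor $e^{C\tau}$ in this proof is $o(\varepsilon^{-1/10})$. This proves (a) and the bound on $J_\tau^0$.

Expanding each step to first order gives, on $\Omega$,

$$x_\tau-f^\tau z=\varepsilon\xi+O(e^{C\tau}\varepsilon^{9/5}),\qquad \xi=Df^\tau(z)\xi_0+\sum_{j=1}^\tau Df^{\tau-j}(f^jz)\,Y_j(f^{j-1}z).$$

Here $\xi_0$ is the tangential part of $(x-z)/\varepsilon$, so $|\xi_0|\le2$. The vectors $Y_j(f^{j-1}z)$ are independent centered Gaussians. By ellipticity, their covariances lie between $C^{-1}I$ and $CI$. Hence $\xi$ is Gaussian, with covariance comparable to $\Sigma_\tau$.

The first and last terms of $\Sigma_\tau$ show that $\Sigma_\tau\ge I$ and $\Sigma_\tau\ge c\,Df^\tau(Df^\tau)^{\mathsf T}$. The density of $\xi$ is therefore at least $c(\det\Sigma_\tau)^{-1/2}$ on the ball $|\xi|\le2$. That ball contains a ball of radius $1/4$ for which, on $\Omega$, $x_\tau$ lands in $Q(f^\tau z)$. Since $\det\Sigma_\tau\le e^{C\tau}$, subtracting $\mathbb P(\Omega^c)$ proves (b). ∎

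### D. Steering the Fermions

Without hyperbolicity, an orbit may turn an expanding direction into a contracting one. The next lemma lets us reset the direction of a form, at a cost that is a fixed power of $\varepsilon$. It is the only place where fullness is used.

**Lemma 4.** *Let $k\ge1$, and let $R$ be a real linear map from $k$-covectors at $f^\tau z$ to $k$-covectors at $z$, with $\|R\|\le1$. There is a real operator $M\in\mathcal C_\tau$ such that, for $x\in Q(z)$,*

$$M\psi(x)=c\,\varepsilon^{2k+1/10}\,\mathbb E\big[\mathbf 1_\Omega\,(R+o(1))\,\psi(x_\tau)\big]+O(\varepsilon^\infty)\|\psi\|_\infty .\tag{9}$$

*The constant $c>0$ and the error bounds are uniform in $z$ and $R$.*

*Proof.* For a tangent-space endomorphism $B$, let $\hat B$ act on forms by

$$(\hat B\psi)(v_1,\dots,v_k)=\sum_i\psi(v_1,\dots,Bv_i,\dots,v_k).$$

Then $L_e=\nabla_e+\widehat{\nabla e}$. Given a smooth field $B(x,t)$, fullness provides smooth $b_a$, linear in $B$, with $\sum b_ae_a=0$ and $\sum b_a\nabla e_a=B$. With $g=-\frac\varepsilon2\sum e_a(b_a)$, Eq. (6) becomes

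$$A=\mathcal L+i\varepsilon\hat B-\tfrac12|b|^2 .$$

Let $B$ be supported in $0<t<1$. The Feynman–Kac formula gives $M_{g,b}\psi=\mathbb E[wS_1J_\tau\psi(x_\tau)]$, where

$$w=e^{-\frac12\int|b|^2dt},\qquad \dot S_t=i\varepsilon\,S_tJ_t\hat B(x_t,t)J_t^{-1},\qquad S_0=I.$$

The product $S_tJ_t$ solves a linear SDE with bounded coefficients, so its $L^2$ norm is at most $Ce^{Ct}$. The contribution of $\Omega^c$ is therefore $O(\varepsilon^\infty)\|\psi\|_\infty$.

Take endomorphisms $B_1,\dots,B_{2k}$ of $T_zX$ of norm at most one. Extend $D\varphi_tB_jD\varphi_t^{-1}$ from the orbit of $z$ to fields $B_j(x,t)$, uniformly bounded in $C^1$ for $t\le1$. Choose bump functions $\chi_j(t)$ of integral one, with disjoint supports in increasing order in $(0,1)$. For signs $s_j=\pm1$, use

$$B=\sum_js_j\chi_j(t)B_j(x,t).$$

The factor $w$ does not depend on the signs. On $\Omega$ it equals $w_0+O(\varepsilon^{9/10})$, where $w_0$ is its value on the orbit of $z$ and is bounded below uniformly.

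The matrix $S_1$ is an ordered product whose $j$th factor depends only on $s_j$. By Lemma 3(a), the part of that factor odd in $s_j$ equals $i\varepsilon s_j(\hat B_j+O(\varepsilon^{9/10}))$ on $\Omega$. Average $(-1)^ks_1\cdots s_{2k}M_{g,b}$ over all signs. The result is a real element of $\mathcal C_\tau$, whose weight on $\Omega$ is

$$\varepsilon^{2k}w_0\big(\hat B_1\cdots\hat B_{2k}+O(\varepsilon^{9/10})\big)J_\tau .$$

In an orthonormal basis, every matrix unit on $k$-covectors is such a product. Indeed, $k$ occupation-number operators project onto a given basis covector. At most $k$ more factors replace its indices by the desired ones. Any remaining factors can be occupation numbers of the final indices, and a sign can be absorbed into $B_1$.

Taking linear combinations with coefficients of total modulus at most one, we obtain the weight $c\,\varepsilon^{2k}(R'+O(\varepsilon^{9/10}))J_\tau$ for any real $R'$ with $\|R'\|\le1$. The choice $R'=\varepsilon^{1/10}R\,J_\tau^0(z)^{-1}$ and Lemma 3 give Eq. (9). ∎

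We now turn local estimates into eigenvalues. A *state* $(Q,v)$ is a cell together with a real unit $k$-covector at one of its points. Let $\mathcal F(Q,v)$ be the set of real measurable forms that vanish outside $Q$ and satisfy $|\psi-v|\le1/4$ on $Q$. It is nonempty, closed, bounded and convex in $L^2$.

A *link* from $(Q,v)$ to $(Q',v')$, of duration $T$ and gain $G>0$, is a real operator $M\in\mathcal C_T$ such that every $\psi\in\mathcal F(Q',v')$ satisfies

$$|M\psi|\ge G\ \text{ on }Q,\qquad \mathbf 1_Q\frac{M\psi}{|M\psi|}\in\mathcal F(Q,v).$$

**Lemma 5.** *For any closed chain of links, $\mathcal P(\Theta)\ge\sum_i\log G_i\big/\sum_iT_i$.*

*Proof.* Each map $\psi\mapsto\mathbf 1_{Q_i}M_i\psi/|M_i\psi|$ is continuous and compact. By Schauder's theorem, their composition around the chain has a fixed point. This gives cyclically indexed forms with

$$\psi_i=\mathbf 1_{Q_i}M_i\psi_{i+1}/|M_i\psi_{i+1}|.$$

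The functions $q_i=G_i\mathbf 1_{Q_i}/|M_i\psi_{i+1}|$ are at most one, and $\prod_i(q_iM_i)$ has the eigenvalue $\prod_iG_i$. Apply Lemma 1. ∎

Any states $(Q(z),v)$ and $(Q(f^\tau z),v')$ are joined by a *short link* of duration $\tau$ and gain $\varepsilon^{2D+1}$. To construct it, move $v,v'$ to $z,f^\tau z$ with an error $O(\varepsilon)$, and take $R=v\langle v',\cdot\rangle$ in Lemma 4. Since $\langle v',\psi\rangle\ge3/4$ on the final cell, Lemma 3(b) gives

$$M\psi(x)=t(x)\,(v+o(1)),\qquad 2\varepsilon^{2D+1}\le t(x)\le1,\qquad x\in Q(z).\tag{10}$$

### E. The Coherent Addition of Orbits

If $h=0$, Eq. (8) follows from the zero control acting on constants. Otherwise, by the variational principle [19], it suffices to prove $\liminf\mathcal P\ge h_\mu$ for each ergodic $f$-invariant probability measure $\mu$ with entropy $h_\mu>0$.

Let $k$ be the number of positive Lyapunov exponents of $\mu$, with multiplicity, and let $\Lambda$ be their sum. Ruelle's inequality $h_\mu\le\Lambda$ [19] shows that $k\ge1$. Fix $0<\eta<\min(1,h_\mu)/3$ and a large integer $m$.

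*Typical orbit segments.* We need three facts.

First, $\Lambda$ is a simple top exponent of $\wedge^kDf$. Oseledets' theorem [19] gives a measurable unit $k$-vector $\ell(z)$ spanning its Oseledets line. Let $u(z)$ annihilate the other Oseledets spaces, normalized by $\langle u,\ell\rangle=1$. Then, almost everywhere as $\tau\to\infty$,

$$J_\tau^0(z)=c_\tau(z)\big[u(z)\langle\ell(f^\tau z),\cdot\rangle+R_\tau(z)\big],\qquad \frac{\log|c_\tau|}\tau\to\Lambda,\qquad \|R_\tau\|\to0.\tag{11}$$

Second, the transposed cocycle over $f^{-1}$ has the same exponents $\lambda_i$. At a typical point $z'$, choose an orthonormal basis $w_i$ adapted to its Oseledets filtration. Then

$$\langle w_i,\Sigma_\tau(f^{-\tau}z')w_i\rangle=\sum_{j<\tau}|Df^j(f^{-j}z')^{\mathsf T}w_i|^2\le e^{2\tau(\max(\lambda_i,0)+o(1))}.$$

Hadamard's determinant inequality and the invariance of $\mu$ imply that

$$c_1(\det\Sigma_\tau(z))^{-1/2}\ge e^{-\tau(\Lambda+\eta)}\tag{12}$$

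outside a set of measure $o(1)$.

Third, the Brin–Katok theorem [20] gives $\delta>0$ such that, for all large $n$,

$$\mu(B_n(z,\delta))\le e^{-n(h_\mu-\eta)}\tag{13}$$

on a set of measure at least $1-\eta$.

By Lusin's theorem, choose a compact set $K$ with $\mu(K)>1-\eta/(3m)$ on which $u$ and $\ell$ are continuous. Put $U=\max_K|u|\ge1$. Call $z$ *good* if $z,f^\tau z\in K$, Eq. (12) holds, and

$$|c_\tau(z)|\ge e^{\tau(\Lambda-\eta)},\qquad \|R_\tau(z)\|\le\frac1{400U^2}.$$

Let $X_m$ be the set of $z$ for which $z,f^\tau z,\dots,f^{(m-1)\tau}z$ are good and Eq. (13) holds with $n=m\tau$. For small $\varepsilon$, we have $\mu(X_m)\ge1-2\eta$.

*Removing the cancellation.* In each cell $Q$ meeting $K$, choose a point $z_Q\in Q\cap K$, good if possible. Write $u_Q=u(z_Q)$ and $\ell_Q=\ell(z_Q)$, and define the closed convex cone

$$\Gamma_Q=\{w:\ |w-\langle\ell_Q,w\rangle u_Q|\le\langle\ell_Q,w\rangle/20\}.$$

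Call a form *positive* if it takes values in $\Gamma_Q$ on these cells and vanishes elsewhere. Let $q=\operatorname{sign}c_\tau(z_Q)$ on cells with $z_Q$ good, and $q=0$ elsewhere. Set

$$P\psi(x)=q(x)\,\mathbb E[\mathbf 1_\Omega J_\tau(x)\psi(x_\tau)].$$

Suppose $z_Q$ is good, $x\in Q$, the event $\Omega$ occurs, and $x_\tau$ lies in a cell $Q'$ meeting $K$. Lemma 3(a), Eq. (11) and uniform continuity on $K$ give

$$qJ_\tau(x)=|c_\tau(z_Q)|\big[u_Q\langle\ell_{Q'},\cdot\rangle+R\big],\qquad\|R\|\le\frac1{200U^2}.$$

Take $w\in\Gamma_{Q'}$ and put $t=\langle\ell_{Q'},w\rangle$. Then $|w|\le2Ut$, so $|Rw|\le t/(100U)$. The vector $w'=tu_Q+Rw$ therefore satisfies

$$\langle\ell_Q,w'\rangle\ge0.99\,t,\qquad |w'-\langle\ell_Q,w'\rangle u_Q|\le t/50 .$$

It lies in $\Gamma_Q$, so $P$ preserves positivity. By Lemma 3(b) and Eq. (12), every positive $\psi$ obeys

$$\inf_Q\langle\ell_Q,P\psi\rangle\ge\tfrac12e^{-2\eta\tau}\sum_{Q'}\inf_{Q'}\langle\ell_{Q'},\psi\rangle .\tag{14}$$

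The sum runs over the distinct cells $Q'=Q(f^\tau z)$ with $z\in Q$ good. The stretching $e^{\Lambda\tau}$ has canceled against the probability $e^{-\Lambda\tau}$ of following an orbit, and only the number of orbits remains.

*Counting the orbits.* The itinerary of $z$ is $(Q(z),Q(f^\tau z),\dots,Q(f^{m\tau}z))$. Points with the same itinerary stay within $2\varepsilon e^{C\tau}<\delta$ of each other up to time $m\tau$. By Eq. (13), the points of $X_m$ with a given itinerary have measure at most $e^{-m\tau(h_\mu-\eta)}$.

Call a pair of cells $(Q_0,Q_m)$ *rich* if

$$\mu(X_m\cap Q_0\cap f^{-m\tau}Q_m)\ge\varepsilon^{2D+1}.$$

A rich pair is joined by at least $\varepsilon^{2D+1}e^{m\tau(h_\mu-\eta)}$ itineraries of points of $X_m$. There are $O(\varepsilon^{-2D})$ pairs in all. Hence, for small $\varepsilon$,

$$\mu\{z:(Q(z),Q(f^{m\tau}z))\text{ is rich}\}\ge1-2\eta-O(\varepsilon)\ge1-3\eta.\tag{15}$$

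Take a rich pair, any $z\in Q_m$, and any state $(Q',v')$ with $Q'=Q(f^\tau z)$. Let $M$ be the short link from $(Q_m,u_{Q_m}/|u_{Q_m}|)$ to this state. For $\psi\in\mathcal F(Q',v')$, Eq. (10) shows that $\mathbf 1_{Q_m}M\psi$ is positive, and that its pairing with $\ell_{Q_m}$ is at least $\varepsilon^{2D+1}/U$.

Applying Eq. (14) $m$ times, we find on $Q_0$

$$\langle\ell_{Q_0},P^m\mathbf 1_{Q_m}M\psi\rangle\ge2^{-m}U^{-1}\varepsilon^{4D+2}e^{m\tau(h_\mu-3\eta)} .$$

As operators in the supremum norm, $P$ and $qe^{\tau\mathcal L}$ differ by $O(\varepsilon^\infty)$, and both are bounded by a power of $1/\varepsilon$. Since $m$ is fixed, their $m$th powers also differ by $O(\varepsilon^\infty)$. This error is negligible against the lower bound above. Moreover, unit vectors in $\Gamma_{Q_0}$ lie within $1/10$ of $u_{Q_0}/|u_{Q_0}|$. Consequently

$$(qe^{\tau\mathcal L})^m\,\mathbf 1_{Q_m}M\in\mathcal C_{(m+1)\tau}$$

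is a *long link* from $(Q_0,u_{Q_0}/|u_{Q_0}|)$ to $(Q',v')$, with gain

$$G=\varepsilon^{4D+3}e^{m\tau(h_\mu-3\eta)}.\tag{16}$$

*Closing the chain.* Form a directed graph on the cells, giving the edge $Q\to Q'$ the weight $\mu(Q\cap f^{-(m+1)\tau}Q')$. Call the edge rich if this intersection contains a point of the set in Eq. (15). Rich edges carry total weight at least $1-3\eta$.

By invariance of $\mu$, incoming and outgoing weights agree at every vertex. The weights are therefore a positive combination of directed cycles. So in some cycle a fraction at least $1-3\eta$ of the edges are rich.

On this cycle, use a long link for each rich edge. For each other edge, use $m+1$ short links along an orbit realizing it. The final direction of every link can be prescribed freely, so these links form a closed chain.

Put $C_1=(4D+3)/c_0$, which is independent of $m$ and $\eta$. Since $\log(1/\varepsilon)/\tau\to1/c_0$, Lemma 5 and Eq. (16) give, for large $m$,

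$$\liminf_{\Theta\to0}\mathcal P(\Theta)\ge(1-3\eta)\,\frac{m(h_\mu-3\eta)-C_1}{m+1}-3\eta C_1 .$$

Letting $m\to\infty$ and then $\eta\to0$ proves Eq. (8). Together with Lemma 2 and Eq. (5), this completes the proof of the theorem. ∎

## IV. An Entropy Read from Ground States

The theorem has a consequence that mentions no particular noise. Consider all elliptic SDEs on $X\times S^1$, including those in which the angle acts back on $x$. *As their drift tends to $(F,0)$ and their noise fields tend to zero in $C^\infty$, the upper limit of their pressures is exactly $h$.*

The lower bound is Eq. (4). For the upper bound, integrate eigenforms over cubes in $X\times S^1$ and repeat the Yomdin argument of Sec. III A. That argument uses only the convergence of the random maps to the deterministic flow, and the flow of $(F,0)$ has entropy $h$.

The proof also gives $\mathcal P\le\mathcal V$. Hence, for every smooth flow with full noise,

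$$\lim_{\Theta\to0}\mathcal V(\Theta)=h .$$

Thus the weak noise preserves the growth of *unsigned* volumes on the original phase space. When $\Delta=0$ and $h>0$, as in Sec. II B, the whole discrepancy comes from cancellation.

## V. Conclusion

The association of chaos with broken topological supersymmetry, proposed in Ref. [1], fails for some flows with strange attractors. With one passive phase it becomes an exact statement about every smooth flow: the optimal pressure tends to the topological entropy as the noise vanishes.

The quantifiers in Eq. (4) matter. The sequence of couplings is universal, but its successful members may depend on the flow and on $\Theta$. We have not shown that one fixed coupling, or a typical one, works at all small noise intensities. We also do not know whether $\sup_{\mathbf c}\Delta(\Theta,\mathbf c)$ has an equally simple dynamical meaning at finite noise.
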